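\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Roman{knownthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of sharp boundary concentration]{A short proof of sharp boundary concentration\\ for a planar nonlinear Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\Delta u=u$ in a smooth bounded planar domain, with $\partial u/\partial\nu=u^p$ on the boundary, when $p\to+\infty$ and the scaled energy stays bounded. De Marchis, Fourti and Ianni proved that each concentration point carries a single Liouville bubble, of height $\sqrt e$ and scaled energy $2\pi e$. We give a short, self-contained proof of their theorem. It rests on one identity along the boundary curve, and it needs no exhaustion of bubbles, no classification theorem and no decay estimates.
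\end{abstract}

\maketitle

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\R^2$ with outward unit normal $\nu$, and an exponent $p>1$, we look at classical solutions of
\begin{equation}\label{problem}
\begin{cases}
\Delta u=u,\quad u>0&\text{in }\Omega,\\
\dfrac{\partial u}{\partial\nu}=u^p&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Multiplying by $u$ shows that every solution satisfies
\begin{equation}\label{nehari}
\int_\Omega(|\nabla u|^2+u^2)\,dx=\int_{\partial\Omega}u^{p+1}\,d\sigma .
\end{equation}
Our subject is the limit $p\to+\infty$ for families $(u_p)$ of solutions such that
\begin{equation}\label{energy}
\limsup_{p\to+\infty}\ p\int_\Omega(|\nabla u_p|^2+u_p^2)\,dx<+\infty .
\end{equation}

Least energy solutions were understood first. Takahashi \cite{Takahashi} showed that they stay bounded and form one boundary peak. Its position is governed by the Green function $G$ and its regular part $H$, defined for $y\in\partial\Omega$ by
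\begin{equation}\label{green}
\begin{cases}
\Delta_xG=G&\text{in }\Omega,\\
\partial G/\partial\nu_x=\delta_y&\text{on }\partial\Omega,
\end{cases}
\qquad
G(x,y)=\frac1\pi\log\frac1{|x-y|}+H(x,y).
\end{equation}
Castro \cite{Castro1}, using the scaling of Adimurthi and Grossi \cite{AG}, found that the height of the peak tends to $\sqrt e$ and that its profile is
\begin{equation}\label{U}
U(t_1,t_2)=\log\frac{4}{t_1^2+(t_2+2)^2}.
\end{equation}
This function solves the Liouville problem
\begin{equation}\label{liouville}
\Delta U=0\ \text{ in }\R^2_+,\qquad
\frac{\partial U}{\partial\nu}=e^U\ \text{ on }\partial\R^2_+,\qquad
\int_{\partial\R^2_+}e^U=2\pi .
\end{equation}

Solutions with any number of boundary peaks were constructed in \cite{Castro2}, and Fourti \cite{F} proved that \eqref{energy} always leads to finitely many of them. We record the only part of that result which we use.

\begin{knownthm}[\cite{F}]\label{thmI}
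Let $(u_p)$ satisfy \eqref{problem} and \eqref{energy}. Every sequence $p_n\to+\infty$ has a subsequence for which there are a set $\mathcal S=\{\bar x_1,\dots,\bar x_m\}$ of $m\ge1$ points of $\partial\Omega$ and numbers $c_1,\dots,c_m>0$ such that
\begin{enumerate}
\item[(a)] $p_nu_{p_n}^{p_n}\stackrel{*}{\rightharpoonup}\sum_{i=1}^mc_i\delta_{\bar x_i}$ as measures on $\partial\Omega$;
\item[(b)] $p_nu_{p_n}$ is bounded on every compact subset of $\overline\Omega\setminus\mathcal S$.
\end{enumerate}
\end{knownthm}

A short proof is included in Appendix \ref{appB}, so that nothing below depends on \cite{F}.

Theorem \ref{thmI} does not give the weights $c_i$, the limit of the energy, or the height and shape of the peaks. The constants were conjectured in \cite{F}, and all these questions were settled by De Marchis, Fourti and Ianni \cite[Theorem 1.1]{DFI}. The purpose of this note is to give a simpler proof of their theorem.

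\begin{theorem}\label{main}
Let $u_{p_n}$, with $p_n\to+\infty$, be solutions of \eqref{problem} satisfying {\rm(a)} and {\rm(b)}. Let $\delta>0$ be any radius for which the balls $B_{2\delta}(\bar x_i)$ are pairwise disjoint. Then, for $i=1,\dots,m$:
\begin{itemize}
\item[$(i)$] $\displaystyle c_i=\lim_{n\to\infty}p_n\int_{B_\delta(\bar x_i)\cap\partial\Omega}u_{p_n}^{p_n}\,d\sigma=2\pi\sqrt e$;
\item[$(ii)$] $\displaystyle\lim_{n\to\infty}\|u_{p_n}\|_{L^\infty(B_\delta(\bar x_i)\cap\overline\Omega)}=\sqrt e$;
\item[$(iii)$] $\displaystyle\lim_{n\to\infty}p_n\int_\Omega(|\nabla u_{p_n}|^2+u_{p_n}^2)\,dx=m\cdot2\pi e$;
\item[$(iv)$] if $y_{i,n}$ is a maximum point of $u_{p_n}$ in $\overline{B_\delta(\bar x_i)\cap\Omega}$, then $y_{i,n}\to\bar x_i$, $y_{i,n}\in\partial\Omega$ for large $n$, and $\mu_{i,n}:=\big(p_nu_{p_n}(y_{i,n})^{p_n-1}\big)^{-1}\to0$. Moreover, if $\Psi_i$ is the map of Subsection \ref{sec:change} which flattens $\partial\Omega$ near $\bar x_i$, and $b_{i,n}:=\Psi_i(y_{i,n})$, then
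\[
w_{i,n}(t):=\frac{p_n}{u_{p_n}(y_{i,n})}\Big(u_{p_n}\big(\Psi_i^{-1}(b_{i,n}+\mu_{i,n}t)\big)-u_{p_n}(y_{i,n})\Big)
\]
converges to $U$ in $C^1_{loc}(\overline{\R^2_+})$.
\end{itemize}
\end{theorem}

Every sequence of exponents has a subsequence to which (b) and $(ii)$ apply, so we also have the following.

\begin{corollary}
If $(u_p)$ satisfies \eqref{problem} and \eqref{energy}, then $\|u_p\|_{L^\infty(\Omega)}\to\sqrt e$ as $p\to+\infty$.
\end{corollary}

Theorem \ref{main} is the boundary counterpart of the quantization theorem for the planar Lane--Emden problem \cite{DIP,DGIP,Thizy}, and the proof in \cite{DFI} follows the scheme of \cite{DIP,DGIP}. It first extracts a maximal family of bubbles by induction, identifying each of them through the classification of the solutions of the Liouville problem. It then applies a Pohozaev identity on half balls. Finally it uses a pointwise decay estimate for $w_{i,n}$ to pass to the limit in Green's formula.

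We rescale only once at each point, around the local maximum, and we work on the boundary curve. There the rescaled flux $g_n$ satisfies, for every $\eta$ with bounded derivative,
\begin{equation}\label{introidentity}
\int\eta'\,\theta_ng_n\,dt=\frac1{2\pi}\iint\frac{\eta(t)-\eta(s)}{t-s}\,g_n(t)g_n(s)\,ds\,dt+o(1),
\end{equation}
where $\theta_n\le1$ is the solution divided by its local maximum. The choice $\eta(t)=1/(z-t)$ gives the equation $F'=-F^2/2\pi$ for the Cauchy transform of $\lim g_n$, and this determines the profile. The choice $\eta(t)=t$ shows that the profile carries all the mass. That information alone is enough to read off the height $\sqrt e$ from Green's formula, so no rate of decay is needed. The curvature of $\partial\Omega$ only affects the term $o(1)$, and we do not assume that the boundary is flat near $\mathcal S$.

Several of these ideas have earlier sources. The case $\eta(t)=t$ of \eqref{introidentity} is a Pohozaev identity, and we use it to bound the mass in the same way as \cite{DIP} and \cite[Lemma 4.5]{DFI}. For recent uses of Pohozaev identities to exclude loss of mass at interior peaks, see \cite{GP,WWWZ}. The evaluation of Green's formula at the maximum point comes from \cite{DGIP} and \cite[Proposition 4.8]{DFI}. Symmetrizing the logarithmic kernel against $1/(z-t)$ is the loop equation device of random matrix theory (see \cite{J}). The solutions of the Liouville problem are well known \cite{Ou,DM}, and a related reduction to a complex ordinary differential equation appears in \cite[Lemma 4.1]{GL}.

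Section \ref{sec:scaling} sets up the scaling and proves compactness. In Section \ref{sec:refined} we prove \eqref{introidentity} and deduce Theorem \ref{main}. The standard facts about $G$ are recalled in Appendix \ref{appA}.

\section{Notations}

We identify $\R^2$ with $\C$ and $\partial\R^2_+$ with $\R$, and we put $B_L^+:=B_L(0)\cap\R^2_+$. Integrals with no domain are taken over $\R$. The letter $C$ stands for positive constants independent of $n$, and all statements are meant for $n$ large.

\subsection{Change of coordinates near a boundary point}\label{sec:change}
After a rigid motion, a given point of $\partial\Omega$ is the origin and
\[
\Omega\cap B_R(0)=\{x\in B_R(0):x_2>\rho(x_1)\}
\]
for some $R>0$ and some smooth $\rho$ with $\rho(0)=\rho'(0)=0$. We set
\[
\Psi(x):=(x_1,x_2-\rho(x_1)),\qquad\gamma(s):=\Psi^{-1}(s)=(s,\rho(s))\quad(s\in\R).
\]
If $u$ solves \eqref{problem}, then near the origin $\tilde u:=u\circ\Psi^{-1}$ solves
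\begin{equation}\label{flat}
\dv(A\nabla\tilde u)=\tilde u\ \text{ in }\R^2_+,\qquad-(A\nabla\tilde u)_2=J\tilde u^p\ \text{ on }\partial\R^2_+,
\end{equation}
where $A$ and $J$ are the following functions of the first coordinate:
\[
A:=\begin{pmatrix}1&-\rho'\\-\rho'&1+\rho'^2\end{pmatrix},\qquad J:=|\gamma'|=\sqrt{1+\rho'^2}.
\]

\subsection{The linear estimate}
We use the classical $W^{2,q}$ estimate for the Neumann problem \cite[\S15]{ADN}, with $q=4$. Let $A$ be a smooth, symmetric, uniformly elliptic matrix, and let $v,\phi$ be smooth functions on $\overline{B_{2L}^+}$ with $-(A\nabla v)_2=\phi$ on $\{t_2=0\}$. Then
\begin{equation}\label{ADN}
\|v\|_{W^{2,4}(B_L^+)}\le C\big(\|\dv(A\nabla v)\|_{L^4(B_{2L}^+)}+\|\phi\|_{W^{1,4}(B_{2L}^+)}+\|v\|_{L^4(B_{2L}^+)}\big),
\end{equation}
where $C$ depends only on $L$, the ellipticity constant and $\|A\|_{C^2}$. In its global form, the estimate says that the solution of $-\Delta v+v=f$ in $\Omega$, $\partial v/\partial\nu=\phi$ on $\partial\Omega$, satisfies $\|v\|_{W^{2,4}(\Omega)}\le C(\|f\|_{L^4(\Omega)}+\|\phi\|_{C^1(\partial\Omega)})$.

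\section{Scaling around local maxima}\label{sec:scaling}

From now on we assume the hypotheses of Theorem \ref{main}. We fix $i$, drop it from the notation, and use the coordinates of Subsection \ref{sec:change} at $\bar x_i=0$. We write
\[
p=p_n,\qquad u=u_{p_n},\qquad c=c_i,\qquad M_n:=u(y_n),\qquad\text{so that}\quad\mu_n=(pM_n^{p-1})^{-1}.
\]

By (a) we have $pM_n^p\,|\partial\Omega|\ge c/2$, hence $\liminf M_n\ge1$. By (b), $u\to0$ uniformly away from $\mathcal S$, hence $y_n\to0$. Since $\Delta u>0$ excludes interior local maxima, $y_n\in\partial\Omega$. Thus $b_n=\Psi(y_n)$ is real and tends to $0$.

Fix $r>0$ such that $6r<\min\{R,\delta\}$ and $|\rho'|\le1$ on $[-3r,3r]$, and consider the arc
\[
\Gamma_n:=\gamma([b_n-2r,b_n+2r])\subset\partial\Omega\cap B_\delta(0).
\]
We define
\[
X_n(t):=\Psi^{-1}(b_n+\mu_nt),\qquad\theta_n(t):=\frac{u(X_n(t))}{M_n}=1+\frac{w_n(t)}p,\qquad J_n(t):=J(b_n+\mu_nt_1),
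\]
and, for $s\in\R$, the rescaled flux
\[
g_n(s):=\begin{cases}J_n(s)\,\theta_n(s)^p&\text{if }|s|\le2r/\mu_n,\\0&\text{otherwise.}\end{cases}
\]
Note that $0\le\theta_n(t)\le1$ whenever $X_n(t)\in\overline\Omega\cap B_\delta(0)$, in particular on the support of $g_n$. The substitution $y=X_n(s)$ turns $pu^p\,d\sigma(y)$ on $\Gamma_n$ into $M_ng_n(s)\,ds$. Therefore (a), (b) and $\liminf M_n\ge1$ give
\begin{gather}
0\le g_n\le2,\qquad M_n\int g_n\to c,\qquad\int g_n\le C,\label{mass}\\
\int_{|s|>\ep/\mu_n}g_n\to0\quad\text{for every }\ep>0.\label{conc}
\end{gather}
The same substitution in Green's formula \eqref{repr} gives
\begin{equation}\label{rescaledgreen}
\frac p{M_n}u(x)=\int G(x,X_n(s))\,g_n(s)\,ds+K_n(x),
\end{equation}
where $K_n(x):=\frac p{M_n}\int_{\partial\Omega\setminus\Gamma_n}G(x,y)u^p(y)\,d\sigma(y)$. The set $\partial\Omega\setminus\Gamma_n$ is at distance at least $2r$ from $y_n$. So, by (a) and Lemma \ref{lem:H},
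\begin{equation}\label{K}
|K_n|+|\nabla K_n|\le C\qquad\text{in }\overline\Omega\cap B_{3r/2}(y_n).
\end{equation}

\begin{lemma}\label{lem:log}
There are functions $h_n$, bounded in $C^1([-r,r])$, such that
\begin{equation}\label{logeq}
p\,\theta_n(t)=\frac1\pi\int\log\frac1{\mu_n|t-s|}\,g_n(s)\,ds+h_n(\mu_nt)\qquad\text{for real }|t|\le r/\mu_n .
\end{equation}
In particular
\begin{equation}\label{atzero}
\pi p=\log\frac1{\mu_n}\int g_n-\int\log|s|\,g_n(s)\,ds+O(1),
\end{equation}
and $\mu_n\le e^{-p/C}$.
\end{lemma}

\begin{proof}
For $\alpha,\beta\in[-3r,3r]$ we have
\[
G(\gamma(\alpha),\gamma(\beta))-\frac1\pi\log\frac1{|\alpha-\beta|}
=H(\gamma(\alpha),\gamma(\beta))-\frac1{2\pi}\log\bigg(1+\Big(\frac{\rho(\alpha)-\rho(\beta)}{\alpha-\beta}\Big)^2\bigg).
\]
By Lemma \ref{lem:H} and the smoothness of $\rho$, the right-hand side and its derivative in $\alpha$ are bounded. Hence \eqref{logeq} follows from \eqref{rescaledgreen} at $x=X_n(t)$, together with \eqref{mass} and \eqref{K}. Taking $t=0$ gives \eqref{atzero}. Finally $0\le g_n\le2$ implies $-\int\log|s|\,g_n\le4$, and $\int g_n\le C$. So \eqref{atzero} forces $\log(1/\mu_n)\ge p/C$.
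\end{proof}

\begin{lemma}\label{lem:compact}
Every subsequence of $(w_n)$ has a further subsequence converging in $C^1_{loc}(\overline{\R^2_+})$. Any limit $w$ satisfies
\[
\Delta w=0\ \text{ in }\R^2_+,\qquad\frac{\partial w}{\partial\nu}=e^w\ \text{ on }\R,\qquad w\le w(0)=0,
\]
and along the subsequence $\theta_n\to1$ and $g_n\to e^w$ locally uniformly on $\R$.
\end{lemma}

\begin{proof}
Fix $L>0$. Since $\mu_n\to0$, the function $w_n$ is defined and nonpositive on $\overline{B_{2L}^+}$. We differentiate \eqref{rescaledgreen} at $x=X_n(t)$ and use \eqref{K} and $|\nabla_xG(x,y)|\le C/|x-y|$. As $|DX_n|\le C\mu_n$ and $|X_n(t)-X_n(s)|\ge\mu_n|t-s|/C$, we obtain
\[
|\nabla w_n(t)|\le C\int\frac{g_n(s)}{|t-s|}\,ds+C\mu_n\overset{\eqref{mass}}{\le}C(1+|\log t_2|),\qquad t\in B_{2L}^+ .
\]
Since $w_n(0)=0$, Morrey's inequality shows that $w_n$ is bounded in $W^{1,4}(B_{2L}^+)$. So is $J_n\theta_n^p$, because $|\nabla(\theta_n^p)|=\theta_n^{p-1}|\nabla w_n|\le|\nabla w_n|$. By \eqref{flat},
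\[
\dv(A_n\nabla w_n)=p\mu_n^2\theta_n\ \text{ in }B_{2L}^+,\qquad-(A_n\nabla w_n)_2=J_n\theta_n^p\ \text{ on }\{t_2=0\},
\]
where $A_n(t):=A(b_n+\mu_nt_1)$. Here $A_n\to\mathrm{Id}$ and $J_n\to1$ in $C^2(\overline{B_{2L}^+})$, and $p\mu_n^2\to0$ by Lemma \ref{lem:log}. By \eqref{ADN}, $w_n$ is bounded in $W^{2,4}(B_L^+)$, which embeds compactly in $C^1(\overline{B_L^+})$. A diagonal argument gives the subsequence, and we pass to the limit using $\theta_n^p=(1+w_n/p)^p\to e^w$.
\end{proof}

\section{Refined analysis}\label{sec:refined}

\subsection{An identity on the boundary}

\begin{lemma}\label{lem:identity}
If $\eta\in C^1(\R;\C)$ has bounded derivative, then
\begin{equation}\label{identity}
\int\eta'\,\theta_ng_n\,dt=\frac1{2\pi}\iint\frac{\eta(t)-\eta(s)}{t-s}\,g_n(t)g_n(s)\,ds\,dt+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-r,r)$ with $\chi=1$ on $[-r/2,r/2]$, and put $\xi_n(t):=\chi(\mu_nt)\eta(t)$. From $|\eta(t)|\le C(1+|t|)$, \eqref{mass} and \eqref{conc} we get
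\begin{equation}\label{xi}
|\xi_n'|\le C,\qquad\mu_n\int|\xi_n|\,g_n\to0 .
\end{equation}
The functions $\xi_n$ and $\eta$ have uniformly bounded derivatives and difference quotients. They agree on $\{|t|\le r/(2\mu_n)\}$, outside which $g_n$ has mass $o(1)$. It is therefore enough to prove \eqref{identity} with $\xi_n$ in place of $\eta$.

Since $g_n$ is $C^1$ on $\{|s|<2r/\mu_n\}$, we may differentiate \eqref{logeq}:
\[
p\,\theta_n'(t)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{g_n(s)}{t-s}\,ds+O(\mu_n),\qquad|t|\le r/\mu_n ,
\]
and for each $n$ the principal value converges uniformly in $t$. Multiply by $\xi_ng_n$ and integrate. The term $O(\mu_n)$ contributes $o(1)$, by \eqref{xi}. On the left, an integration by parts, $|J_n'|\le C\mu_n$ and \eqref{xi} give
\[
\int\xi_nJ_n\,p\,\theta_n^p\theta_n'=-\frac p{p+1}\int(\xi_nJ_n)'\,\theta_n^{p+1}=-\int\xi_n'\,\theta_ng_n+o(1).
\]
On the right, exchanging $s$ and $t$ gives
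\[
-\frac1\pi\lim_{\ep\to0}\iint_{|t-s|>\ep}\frac{\xi_n(t)}{t-s}\,g_n(t)g_n(s)
=-\frac1{2\pi}\iint\frac{\xi_n(t)-\xi_n(s)}{t-s}\,g_n(t)g_n(s).\qedhere
\]
\end{proof}

\subsection{Profile, mass and height}

\begin{proposition}\label{prop:profile}
$w_n\to U$ in $C^1_{loc}(\overline{\R^2_+})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact} it suffices to show that every subsequential limit $w$ equals $U$. Let $g:=e^w|_\R$. Then $0<g\le g(0)=1$, and $g\in L^1(\R)$ by Fatou's lemma. Set
\[
F(z):=\int\frac{g(s)}{z-s}\,ds,\qquad\im z>0 .
\]
We apply \eqref{identity} with $\eta(t)=1/(z-t)$, for which
\[
\eta'(t)=\frac1{(z-t)^2},\qquad\frac{\eta(t)-\eta(s)}{t-s}=\frac1{(z-t)(z-s)} .
\]
Both $g_n$ and $\theta_ng_n$ are bounded in $L^1$ and converge to $g$ locally uniformly, while $\eta$ and $\eta'$ vanish at infinity. We can thus pass to the limit and obtain
\[
-F'=\frac{F^2}{2\pi}.
\]
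Now $-\frac1\pi\im F$ is the Poisson integral of $g$. In particular $F$ has no zeros, so $(1/F)'=1/(2\pi)$ and $F(z)=2\pi/(z+a)$ for some $a\in\C$. Letting $z$ tend to the real axis, we find
\[
g(s)=\frac{2\im a}{|s+a|^2}\qquad\text{for real }s\ne-a .
\]
The condition $0<g\le g(0)=1$ forces $a=2\mathrm i$, that is, $g(s)=4/(s^2+4)=e^{U(s)}$.

Hence $w-U$ is harmonic in $\R^2_+$ and vanishes on $\R$ together with its normal derivative $e^w-e^U$. Its extension by zero is then harmonic in $\R^2$, and so $w=U$.
\end{proof}

\begin{proposition}\label{prop:mass}
$\int g_n\to2\pi$ and $\int\theta_ng_n\to2\pi$.
\end{proposition}

\begin{proof}
Fatou's lemma gives $\liminf\int g_n\ge\int e^U=2\pi$. On the other hand, \eqref{identity} with $\eta(t)=t$ and the bound $\theta_n\le1$ give
\[
\frac1{2\pi}\Big(\int g_n\Big)^2=\int\theta_ng_n+o(1)\le\int g_n+o(1).
\]
Both limits follow.
\end{proof}

\begin{proposition}\label{prop:height}
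$M_n\to\sqrt e$.
\end{proposition}

\begin{proof}
Let $L>1$. Since $g_n\to e^U$ locally uniformly and $\int g_n\to\int e^U$, we have
\[
\int_{|s|>L}g_n\to\int_{|s|>L}e^U\le\frac8L .
\]
Recalling that $g_n\le2$ and that $g_n$ vanishes for $|s|>2r/\mu_n$, we get
\[
\Big|\int\log|s|\,g_n(s)\,ds\Big|\le2\int_{-L}^L\big|\log|s|\big|\,ds+\Big(\frac8L+o(1)\Big)\log\frac{2r}{\mu_n}.
\]
As $L$ is arbitrary, the left-hand side is $o(\log(1/\mu_n))$. Then \eqref{atzero} and Proposition \ref{prop:mass} yield
\[
\pi p=(2\pi+o(1))\log\frac1{\mu_n}=(2\pi+o(1))\big(\log p+(p-1)\log M_n\big).
\]
Dividing by $p$, we conclude that $\log M_n\to1/2$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The assertions on $y_n$ in $(iv)$ were proved at the start of Section \ref{sec:scaling}, and the rest of $(iv)$ is contained in Lemma \ref{lem:log} and Proposition \ref{prop:profile}. Statement $(ii)$ is Proposition \ref{prop:height}. In $(i)$, the first equality follows from (a), and by \eqref{mass} and Propositions \ref{prop:mass} and \ref{prop:height}
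\[
c=\lim_{n\to\infty}M_n\int g_n=2\pi\sqrt e .
\]
The same two propositions give
\[
p\int_{\Gamma_n}u^{p+1}\,d\sigma=M_n^2\int\theta_ng_n\to2\pi e .
\]
The $m$ arcs $\Gamma_n$ attached to the points of $\mathcal S$ are disjoint, and on the rest of $\partial\Omega$ we have $pu^{p+1}\le p(C/p)^{p+1}\to0$ by (b). In view of \eqref{nehari}, this proves $(iii)$.\qed

\appendix

\section{Some properties of the Green function}\label{appA}

For a solution of \eqref{problem}, Green's representation formula reads
\begin{equation}\label{repr}
u(x)=\int_{\partial\Omega}G(x,y)\,u^p(y)\,d\sigma(y),\qquad x\in\overline\Omega .
\end{equation}
The following standard bound is the only other fact about $G$ that we use.

\begin{lemma}\label{lem:H}
The norm $\|H(\cdot,y)\|_{C^1(\overline\Omega)}$ is bounded uniformly in $y\in\partial\Omega$. In particular $|G(x,y)|\le C(1+|\log|x-y||)$ and $|\nabla_xG(x,y)|\le C/|x-y|$.
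\end{lemma}

\begin{proof}
By \eqref{green}, $H(\cdot,y)$ solves
\[
-\Delta H+H=\frac1\pi\log|x-y|\ \text{ in }\Omega,\qquad
\frac{\partial H}{\partial\nu}=\frac1\pi\frac{\langle x-y,\nu(x)\rangle}{|x-y|^2}\ \text{ on }\partial\Omega .
\]
The first datum is bounded in $L^4(\Omega)$. The second is smooth on $\partial\Omega\times\partial\Omega$. Indeed, for $x=\gamma(\alpha)$ and $y=\gamma(\beta)$, Taylor's formula shows that its numerator and denominator are $(\alpha-\beta)^2$ times smooth functions, the latter being at least $1$. The global form of \eqref{ADN} now bounds $H(\cdot,y)$ in $W^{2,4}(\Omega)\subset C^1(\overline\Omega)$.
\end{proof}

\section{Finiteness of the concentration set}\label{appB}

This appendix is not needed for Theorem \ref{main}, where (a) and (b) are hypotheses. It proves Theorem \ref{thmI} by the argument of Brezis and Merle \cite{BM}, which was applied to boundary problems in \cite{DDM,F}.

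\begin{proof}[Proof of Theorem \ref{thmI}]
Write $p=p_n$, $u=u_{p_n}$, $v_n:=pu$ and $f_n:=pu^p$. Since $u^p\le2u^{p+1}+2^{-p}$, \eqref{nehari} and \eqref{energy} show that $f_n$ is bounded in $L^1(\partial\Omega)$. Along a subsequence $f_n\stackrel{*}{\rightharpoonup}\lambda$, and the set $\mathcal S:=\{x\in\partial\Omega:\lambda(\{x\})\ge\pi\}$ is finite.

By \eqref{repr}, $v_n$ is locally bounded in $\Omega$. Let $x_0\in\partial\Omega\setminus\mathcal S$. Choose $\ep<1/6$ and $\kappa<1$ such that $\int_\Gamma f_n\le\kappa\pi$ for large $n$, where $\Gamma:=\partial\Omega\cap B_{3\ep}(x_0)$, and let $1<q<1/\kappa$. For $x\in\partial\Omega\cap B_{2\ep}(x_0)$, formula \eqref{repr}, Lemma \ref{lem:H} and Jensen's inequality give
\[
e^{qv_n(x)}\le C\int_\Gamma|x-y|^{-q\kappa}\,\frac{f_n(y)}{\int_\Gamma f_n}\,d\sigma(y).
\]
Thus $e^{v_n}$ is bounded in $L^q(\partial\Omega\cap B_{2\ep}(x_0))$. So is $f_n$, because $f_n=p(v_n/p)^p\le p\,e^{v_n-p}\le e^{v_n}$. By \eqref{repr} and H\"older's inequality, $v_n$ is bounded in $\overline\Omega\cap B_\ep(x_0)$. This proves (b).

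It follows that $f_n\le p(C/p)^p\to0$ locally uniformly on $\partial\Omega\setminus\mathcal S$. So $\lambda$ is carried by $\mathcal S$, which is (a). Finally, \eqref{repr} gives $\|u\|_\infty\le C\|u\|_\infty^p$. Hence $\liminf\|u\|_\infty\ge1$, and (b) shows that $\mathcal S$ is not empty.
\end{proof}

\end{document}
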